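\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\RR{\mathcal R}
\def\TT{\mathcal T}
\def\M{\mathfrak M}
\def\m{\mathfrak m}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}
\title[Chen's primes and the ternary Goldbach problem]
{A short proof of the Li--Pan theorem on Chen's primes
and the ternary Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Pan that each large
$n\equiv 3\pmod{6}$ is the sum of two Chen's primes and a prime $p$
for which $p+2$ has a bounded number of prime factors. The bound
obtained is $8$. Neither a transference principle nor the vector
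sieve is used.
\end{abstract}
\maketitle

\section{Introduction}

Write $\P$ for the set of primes and $\P_k$ for the set of positive
integers with at most $k$ prime factors, counted with multiplicity,
and put
$$
\P_k^{(2)}=\{p\in\P:\ p+2\in\P_k\}.
$$
The twin prime conjecture is the statement that $\P_1^{(2)}$ is
infinite. Chen \cite{Chen} showed that $\P_2^{(2)}$ is infinite, and
the members of this set are called Chen's primes.

By Vinogradov's theorem \cite{Vinogradov}, the equation
$n=p_1+p_2+p_3$ is soluble in primes for all large odd $n$. When
$3\mid n$, one may also ask that $p_i\in\P_{k_i}^{(2)}$. With the
vector sieve, Peneva \cite{Peneva} obtained $(k_1,k_2,k_3)=(5,5,8)$
and Tolev \cite{Tolev00} obtained $(2,5,7)$. In 2008 Li and Pan
\cite{LiPan} reached $(2,2,k_0)$ for an unspecified $k_0$. Besides
exponential sums and Chen's theorem in progressions, their proof uses
the enveloping sieve and restriction theorem of Green and Tao
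\cite{GreenTao}, a fourth moment bound from Selberg's sieve, Bohr
sets, and an inequality of Pollard type.

Stronger results followed. Matom\"aki \cite{Matomaki} obtained
$(2,2,7)$ from the vector sieve and an estimate for exponential sums
with well-factorable weights of level $n^{1/2-\epsilon}$. Matom\"aki
and Shao \cite{MS} obtained $(2,2,2)$ by transference, after finding
Chen's primes in Bohr sets. Grimmelt and Ter\"av\"ainen
\cite{GT22,GT25} proved that almost all integers $\equiv4\pmod{6}$ are
sums of two Chen's primes, with an exceptional set small enough to
give $(2,2,2)$ again.

The purpose of this note is to give a simpler proof of the theorem of
Li and Pan. It yields $k_0=8$.

\begin{Thm}\label{main}
If $n$ is a sufficiently large odd multiple of $3$, then
$n=p_1+p_2+p_3$ for some $p_1,p_2\in\P_2^{(2)}$ and
$p_3\in\P_8^{(2)}$.
\end{Thm}

Let $\RR$ be the set of $m$ such that $m(m+2)$ has no prime factor up
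to $(\log n)^{200}$. We show that a sieve weight detecting
$\P_8^{(2)}$ has almost the same Fourier transform as a positive
multiple of $\1_\RR$. By Parseval's identity, it is then enough to
find many pairs of Chen's primes with $n-p_1-p_2\in\RR$. For fixed
$p_1$, this condition only forbids $p_2$ two residue classes modulo
each small prime, which does not disturb Chen's sieve.

The idea of replacing a sieve minorant by a non-negative model is
taken from Grimmelt \cite{Grimmelt}. The closest earlier work is
\cite{GT22,GT25}, where small primes are also sifted separately; the
model in \cite{GT25} is the analogue of $\RR$ with a power of $n$ as
the threshold. The saving here comes from modelling only $p_3$, for
which a sieve of low level suffices, and then sifting $p_2$ directly
inside the model. Chen's weights never have to be estimated in an
exponential sum, so no well-factorable weights are needed, and no
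singular series has to be evaluated. We quote only the standard tools
behind the theorems of Chen and Vinogradov: the linear sieve, the
Bombieri--Vinogradov theorem with its extension by Pan and Ding,
Vaughan's identity, and the usual bound for sums of
$\min\{n/t,\|\alpha t\|^{-1}\}$. Chen's theorem itself is not assumed.

Sections 2 and 3 compare the two Fourier transforms. Section 4
carries out Chen's sieve and deduces Theorem \ref{main}.

\section{The Minor Arcs}

Throughout, $n$ is large and $p,\ell$ denote primes. As usual
$e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from $x$ to $\Z$, and
$\tau(d)$, $\omega(d)$ count the divisors and the prime divisors of
$d$. Put
$$
L=\log n,\qquad Q=L^{200},\qquad W=\prod_{p\leq Q}p,\qquad
P(z)=\prod_{Q<p<z}p,
$$
so that $\RR=\{m\in\Z:\,(m(m+2),W)=1\}$. For $d\mid W$, let
$\nu(d)\leq\tau(d)$ be the number of roots of $m(m+2)$ modulo $d$. A
quantity is \emph{negligible} if it is $O_A(nL^{-A})$ for every $A>0$.
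The major and minor arcs are
$$
\M=\{\alpha\in\R:\ \|q\alpha\|\leq Q/n\text{ for some integer }
1\leq q\leq Q\},\qquad \m=\R\setminus\M.
$$

Primes above $Q$ will be sifted by the linear sieve.

\begin{Lem}[Rosser--Iwaniec \cite{Iwaniec1,Iwaniec2}]\label{linear}
Let $n^{1/9}\leq z\leq D\leq n$ and $s=\log D/\log z$. There are
weights $\lambda^\pm(k)\in[-1,1]$, supported on the divisors $k\leq D$
of $P(z)$, such that for all $m$
$$
\sum_{k\mid m}\lambda^-(k)\leq\1_{(m,P(z))=1}\leq
\sum_{k\mid m}\lambda^+(k),
$$
and, uniformly as $n\to\infty$,
\begin{align*}
\sum_k\frac{\lambda^+(k)}{\phi(k)}
&\leq(1+o(1))\frac{2e^\gamma\log Q}{\log D}&&(1\leq s\leq3),\\
\sum_k\frac{\lambda^-(k)}{\phi(k)}
&\geq(\log(s-1)+o(1))\frac{2e^\gamma\log Q}{\log D}&&(2\leq s\leq4).
\end{align*}
\end{Lem}

Here we have inserted the values $2e^\gamma/s$ and
$2e^\gamma\log(s-1)/s$ of the two sieve functions, and Mertens'
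estimate $\prod_{Q<p<z}(1-1/(p-1))\sim\log Q/\log z$. For the primes
up to $Q$, truncated inclusion--exclusion is enough.

\begin{Lem}[Brun]\label{brun}
There are weights $\mu^\pm(d)\in[-1,1]$, supported on the divisors
$d\leq D_0$ of $W$, where $D_0=n^{o(1)}$, such that for all $m\in\Z$
\begin{equation}\label{sandwich}
\sum_{d\mid m}\mu^-(d)\leq\1_{(m,W)=1}\leq\sum_{d\mid m}\mu^+(d),
\end{equation}
and for every multiplicative $h$ with $0\leq h(p)\leq6/p$,
\begin{equation}\label{mean}
\sum_d\mu^\pm(d)h(d)=\prod_{p\leq Q}(1-h(p))+O(e^{-\sqrt L}).
\end{equation}
Consequently, if $(a_m)$ is a finite non-negative sequence, $F$ is an
integer polynomial, $X\geq0$ and $\sum_{d\mid F(m)}a_m=Xh(d)+r_d$ for
$d\mid W$, then
\begin{equation}\label{presieve}
\sum_{(F(m),W)=1}a_m=X\prod_{p\leq Q}(1-h(p))
+O\bigg(Xe^{-\sqrt L}+\sum_{d\mid W,\ d\leq D_0}|r_d|\bigg).
\end{equation}
\end{Lem}

\begin{proof}
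Let $j=2\lceil\sqrt L\rceil$ and $D_0=Q^{j+1}$. Let $\mu^+$ and $\mu^-$
be the restrictions of $\mu$ to the $d\mid W$ with $\omega(d)\leq j$
and $\omega(d)\leq j+1$ respectively. Then (\ref{sandwich}) is
Bonferroni's inequality, and the error in (\ref{mean}) is at most
$$
\sum_{d\mid W}e^{\omega(d)-j}h(d)\leq
e^{-j}\prod_{p\leq Q}\Big(1+\frac{6e}p\Big)\ll e^{-\sqrt L}.
$$
For (\ref{presieve}), apply (\ref{sandwich}) to $F(m)$ and sum with
the weights $a_m$.
\end{proof}

Let $\lambda$ be the weight $\lambda^-$ for $z=n^{1/9}$ and
$D=n^{0.23}$, so that $s=2.07$. Let $\Lambda_*(m)=\log m$ if $m$ is a
prime exceeding $Q$, and $\Lambda_*(m)=0$ otherwise. Define
$$
g(m)=\Lambda_*(m)\1_{(m+2,W)=1}\sum_{k\mid m+2}\lambda(k).
$$
This function is supported on $\RR$. If $g(m)>0$, then $m$ is prime
and $m+2$ has no prime factor below $n^{1/9}$. Hence
\begin{equation}\label{detect}
g(m)>0\text{ and }m+2<n\quad\Longrightarrow\quad m\in\P_8^{(2)}.
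\end{equation}
The two sums to be compared are
$$
S(\alpha)=\sum_{1\leq m\leq n}g(m)e(\alpha m),\qquad
R(\alpha)=\sum_{1\leq m\leq n}\1_\RR(m)e(\alpha m).
$$
On $\m$ we use the method of Vinogradov and Vaughan, keeping the sum
over sieve moduli inside the Cauchy--Schwarz inequality as in
\cite{Tolev99,LiPan}.

\begin{Lem}\label{minor}
If $\alpha\in\m$, then $S(\alpha)$ and $R(\alpha)$ are $O(nL^{-20})$.
\end{Lem}

\begin{proof}
Put $E(t)=\min\{n/t,\|\alpha t\|^{-1}\}$. Dirichlet's theorem gives
coprime $a,q$ with $|\alpha-a/q|\leq q^{-2}$ and $Q<q\leq n/Q$. By
\cite[Lemma 2.2]{Vaughan},
$\sum_{t\leq H}E(t)\ll(n/q+H+q)L$ for $1\leq H\leq n$. Since
$\sum_{t\leq n}\tau(t)^6/t\ll L^{64}$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{E}
\sum_{t\leq n^{0.99}}\tau(t)^3E(t)\ll(nL^{64})^{1/2}(nL/Q)^{1/2}
\ll nL^{-67}.
\end{equation}

In $R(\alpha)$, replace $\1_\RR(m)$ by $\sum_{d\mid m(m+2)}\mu^+(d)$.
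By (\ref{sandwich}) and (\ref{mean}), the error is at most
$$
\sum_{m\leq n}\sum_{d\mid m(m+2)}(\mu^+(d)-\mu^-(d))
\ll ne^{-\sqrt L}+D_0^2,
$$
which is negligible. Summing geometric series, we find that the new
sum is $\ll\sum_{d\leq D_0}\tau(d)E(d)$, and (\ref{E}) applies.

In $S(\alpha)$, replace $\1_{(m+2,W)=1}$ by $\sum_{d\mid m+2}\mu^+(d)$.
As $\lambda$ is supported on integers coprime to $W$, the error is in
the same way
$$
\ll L\sum_{k\leq n^{0.23}}\Big(\frac nke^{-\sqrt L}+D_0\Big),
$$
which is negligible. Replacing $\Lambda_*$ by $\Lambda$ costs
$O(n^{3/4})$. It remains to bound $\sum_{m\leq n}\Lambda(m)G(m)$, where
$$
G(m)=e(\alpha m)\sum_{d\mid m+2,\ d\leq n^{0.24}}w_d,\qquad|w_d|\leq1.
$$
With $U=n^{1/3}$, and subscripts denoting restriction, Vaughan's
identity reads
$$
\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log
-\mu_{\leq U}*\Lambda_{\leq U}*1+(\mu_{>U}*1)*\Lambda_{>U}.
$$
The first term contributes $O(n^{3/4})$. For given $y$ and $d$, the
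solutions $x$ of $d\mid xy+2$ form at most two classes modulo $d$. So,
by partial summation and (\ref{E}), the next two terms contribute
$$
\ll L\sum_{y\leq U^2}\max_{N\leq n/y}\bigg|\sum_{x\leq N}G(xy)\bigg|
\ll L\sum_{y\leq U^2}\sum_{d\leq n^{0.24}}E(dy)\ll nL^{-66}.
$$

In the last term, call the smaller of the two variables $y$ and split
its range dyadically. This gives $O(L)$ sums
$$
B=\sum_{Y<y\leq2Y}\sum_{x\in J_y}u_xv_yG(xy),\qquad U\leq Y\leq n^{1/2},
$$
with intervals $J_y\subseteq[1,n/Y]$ and $|u_t|,|v_t|\leq L\tau(t)$.
By the Cauchy--Schwarz inequality,
$$
|B|^2\leq\sum_{x\leq n/Y}|u_x|^2\cdot\sum_{y_1,y_2}|v_{y_1}v_{y_2}|
\sum_{d_1,d_2\leq n^{0.24}}
\bigg|\sum_{\substack{x\in J_{y_1}\cap J_{y_2}\\
d_1\mid xy_1+2,\ d_2\mid xy_2+2}}e(\alpha x(y_1-y_2))\bigg|.
$$
The innermost sum runs over at most four classes modulo
$d=[d_1,d_2]\leq n^{0.48}$. It is $O(n/(Yd))$, and if
$j=|y_1-y_2|\neq0$ it is $O(E(dj))$, because $j\leq Y$. Each $d$ comes
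from at most $\tau(d)^2$ pairs $d_1,d_2$. We also have
$|v_{y_1}v_{y_2}|\leq|v_{y_1}|^2+|v_{y_2}|^2$ and
$\sum|u_x|^2\sum|v_y|^2\ll nL^{10}$. Therefore
$$
|B|^2\ll nL^{10}\sum_{d\leq n^{0.48}}\tau(d)^2
\bigg(\frac n{Yd}+\sum_{j\leq Y}E(dj)\bigg)\ll n^2L^{-57},
$$
by (\ref{E}) with $t=dj\leq n^{0.98}$. The lemma follows.
\end{proof}

\section{The Major Arcs}

Put
$$
\Delta(k)=\max_{0\leq x\leq n}\max_{(r,k)=1}
\bigg|\sum_{\substack{m\leq x\\ m\equiv r\pmod{k}}}\Lambda_*(m)
-\frac x{\phi(k)}\bigg|.
$$
By the Bombieri--Vinogradov theorem, $\sum_{k\leq n^{1/4}}\Delta(k)$ is
negligible; leaving out the primes up to $Q$ changes each term by only
$O(Q)$. Let
$$
\sigma=\sum_k\frac{\lambda(k)}{\phi(k)},\qquad
\kappa=\frac{\sigma W}{\phi(W)}.
$$
Trivially $\kappa\ll L^2$, and Lemma \ref{linear} gives
$\kappa\geq\sigma\gg L^{-1}$.

\begin{Lem}\label{major}
Uniformly for $\alpha\in\M$, the difference
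$S(\alpha)-\kappa R(\alpha)$ is negligible.
\end{Lem}

\begin{proof}
Write $\alpha=a/q+\beta$ with $q\leq Q$ and $|\beta|\leq Q/n$.
Splitting into classes modulo $q$ and summing by parts loses a factor
$O(Q^2)$. So it suffices to show that the sum of $g-\kappa\1_\RR$ over
$$
J=\{1\leq m\leq x:\ m\equiv r\pmod{q}\}
$$
is negligible, uniformly in $r$ and $x\leq n$.

Every prime factor of $q$ divides $W$. Thus if $(r(r+2),q)>1$, both
functions vanish on $J$. Otherwise we apply (\ref{presieve}) twice,
with $F(m)=m(m+2)$ and with $h(p)=0$ for $p\mid q$.

First take $a_m=\1_J(m)$, $X=x/q$ and $h(p)=\nu(p)/p$ for $p\nmid q$.
Then $r_d\ll\tau(d)$, so up to a negligible error the sum of $\1_\RR$
over $J$ is
\begin{equation}\label{mainR}
\frac xq\prod_{p\leq Q,\ p\nmid q}\Big(1-\frac{\nu(p)}p\Big).
\end{equation}
Next, for $k$ in the support of $\lambda$, take
$a_m=\1_J(m)\1_{k\mid m+2}\Lambda_*(m)$, $X=x/\phi(qk)$ and
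$h(p)=(\nu(p)-1)/(p-1)$ for $p\nmid q$. Then $|r_d|\leq\Delta(dqk)$.
Multiply by $\lambda(k)$ and sum over $k$. The moduli $dqk$ are
distinct and at most $n^{1/4}$, so up to a negligible error the sum of
$g$ over $J$ is
\begin{equation}\label{maing}
\frac{\sigma x}{\phi(q)}\prod_{p\leq Q,\ p\nmid q}
\Big(1-\frac{\nu(p)-1}{p-1}\Big).
\end{equation}
Each factor of this product is $p/(p-1)$ times the corresponding
factor in (\ref{mainR}), and $q/\phi(q)=\prod_{p\mid q}p/(p-1)$. Hence
(\ref{maing}) is exactly $\kappa$ times (\ref{mainR}).
\end{proof}

Together, Lemmas \ref{minor} and \ref{major} show that
\begin{equation}\label{model}
S(\alpha)-\kappa R(\alpha)\ll nL^{-18}\qquad
\text{for all }\alpha\in\R.
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $I=(n/4,n/2]$ and $X_t=\int_{n/(4t)}^{n/(2t)}du/\log u$. We need the
following form of the Bombieri--Vinogradov theorem; see
\cite[Corollary 8.12]{PanPan} or \cite[Lemma 2.3]{Wu}.

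\begin{Lem}[Pan--Ding]\label{panding}
Fix $\epsilon>0$. For any set $\TT$ of positive integers not exceeding
$n^{2/3}$, the sum
$$
\sum_{k\leq n^{1/2-\epsilon}}\mu(k)^23^{\omega(k)}\max_{(r,k)=1}
\bigg|\sum_{\substack{t\in\TT\\(t,k)=1}}
\bigg(\sum_{\substack{p:\ tp\in I\\ tp\equiv r\pmod{k}}}1
-\frac{X_t}{\phi(k)}\bigg)\bigg|
$$
is negligible.
\end{Lem}

If no element of $\TT$ has a prime factor below $n^{1/8}$, the
condition $(t,k)=1$ may be dropped. Indeed, when $(t,k)>1$ the sum
over $p$ is empty, and the sum of $X_t\ll n/t$ over such $t$ is
$O(n^{7/8}L)$.

The next lemma is Chen's theorem with a few residue classes removed.
Its proof is Chen's, with the weights and exponents used in
\cite[Chapter 10]{Nathanson} and \cite{Lewulis}.

\begin{Lem}\label{chen}
Uniformly for integers $M\equiv4\pmod{6}$, there are $\gg nL^{-3}$
Chen's primes $p\in I\cap\RR$ with $M-p\in\RR$.
\end{Lem}

\begin{proof}
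Let $F(m)=m(m+2)(M-m)(M-m+2)$. We must bound from below the number $N$
of Chen's primes $p\in I$ with $(F(p),W)=1$. Let $\rho(\ell)$ be the
number of roots of $F$ modulo $\ell$, and define a multiplicative $h$
on square-free integers by $h(\ell)=(\rho(\ell)-1)/(\ell-1)$. Since
$\rho(2)=1$, $\rho(3)=2$ and $\rho(\ell)\leq4$,
$$
\delta:=\prod_{\ell\leq Q}(1-h(\ell))\gg(\log Q)^{-3}.
$$
Put $z=n^{1/8}$, $y=n^{1/3}$, and $D=n^\theta$ with $\theta=0.499$.
Define
\begin{align*}
\TT&=\{p_1p_2:\ z\leq p_1\leq y<p_2\leq(n/p_1)^{1/2}\}
\subseteq[1,n^{2/3}],\\
\A&=\{p+2:\ p\in I,\ (F(p),W)=1\},\\
\B&=\{tp-2:\ t\in\TT,\ tp\in I,\ (F(tp-2),W)=1\},
\end{align*}
where $\B$ is counted with multiplicity. Let $\A_k$ and $\B_k$ consist
of the elements divisible by $k$, and let $X'=\sum_{t\in\TT}X_t$.

We first check that
\begin{equation}\label{level}
\sum_{\substack{k\leq D\\(k,W)=1}}\mu(k)^2
\bigg(\Big||\A_k|-\frac{\delta X_1}{\phi(k)}\Big|
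+\Big||\B_k|-\frac{\delta X'}{\phi(k)}\Big|\bigg)
\quad\text{is negligible.}
\end{equation}
The numbers $m=tp\in I$ with $t\in\TT$ are coprime to $W$. The
polynomial $F(m-2)$ has $\rho(\ell)$ roots modulo $\ell$, one of which
is $0$. So for $d\mid W$, the conditions $d\mid F(m-2)$ and
$k\mid m-2$ select exactly $h(d)\phi(d)\leq3^{\omega(d)}$ reduced
classes modulo $dk$. Apply (\ref{presieve}) with $X=X'/\phi(k)$ and
sum over $k$. The moduli $dk\leq D_0D$ are distinct and square-free, so
Lemma \ref{panding} bounds the remainders. This deals with $\B$. The
same argument deals with $\A$, with $\{1\}$ in place of $\TT$ and the
conditions $d\mid F(m)$, $k\mid m+2$.

Write $\Phi(\,\cdot\,,z)$ for the number of elements of a sequence
that are coprime to $P(z)$. We claim that
\begin{equation}\label{switch}
N\geq\Phi(\A,z)-\frac12\sum_{z\leq\ell\leq y}\Phi(\A_\ell,z)
-\frac12\Phi(\B,y)-O(n/z).
\end{equation}
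The first two terms count each $m\in\A$ having no prime factor below
$z$ with the weight $1-\frac12|\{\ell\leq y:\,\ell\mid m\}|\leq1$.
Discard the $O(n/z)$ such $m$ that exceed $n/2$ or are not square-free.
Suppose that a remaining $m\notin\P_2$ has positive weight. At most two
of its prime factors exceed $y$, so $m=p_1p_2p_3$ with
$z\leq p_1\leq y<p_2<p_3$, and the weight is $1/2$. Then
$p_1p_2\in\TT$, and the prime $m-2$ is counted by $\Phi(\B,y)$. This
proves (\ref{switch}).

Since $X_t\sim n/(4t\log(n/t))$ for $t\leq n^{2/3}$, Mertens' theorem
gives $X'\sim cX_1$, where
$$
c=\int_{1/8}^{1/3}\int_{1/3}^{(1-u)/2}\frac{dv\,du}{uv(1-u-v)}
=\int_{1/8}^{1/3}\frac{\log(2-3u)}{u(1-u)}\,du.
$$
The tangent at $u=2/9$ gives $\log(2-3u)\leq\frac12+\log\frac43-\frac94u$,
whence
$$
c\leq\Big(\frac12+\log\frac43\Big)\log\frac72-\frac94\log\frac{21}{16}
<0.38.
$$

Let $K=2e^\gamma\delta X_1\log Q/\log D$, so that $K\gg nL^{-3}$. Apply
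Lemma \ref{linear} to $\A$ and $\B$ with level $D$, and to $\A_\ell$
with level $D/\ell$. The remainders are covered by (\ref{level}),
because the products $\ell k$ with $\ell\geq z$ and $k\mid P(z)$ are
distinct. We obtain
$$
\Phi(\A,z)\geq(\log(8\theta-1)+o(1))K,\qquad
\Phi(\B,y)\leq(c+o(1))K,
$$
and
$$
\sum_{z\leq\ell\leq y}\Phi(\A_\ell,z)
\leq\bigg(\int_{1/8}^{1/3}\frac{\theta\,du}{u(\theta-u)}+o(1)\bigg)K
=\Big(\log\frac{8\theta-1}{3\theta-1}+o(1)\Big)K.
$$
Hence (\ref{switch}) becomes
$$
N\geq\frac K2\Big(\log\big((8\theta-1)(3\theta-1)\big)-c+o(1)\Big).
$$
As $\log(2.992\cdot0.497)>0.39$, we conclude that $N\gg K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\CC$ be the set of Chen's primes in $I\cap\RR$. It is non-empty by
Lemma \ref{chen}. Each $p_1\in\CC$ lies in $\RR$, so
$p_1\equiv5\pmod{6}$ and $n-p_1\equiv4\pmod{6}$. Lemma \ref{chen} with
$M=n-p_1$ and the bound $\kappa\gg L^{-1}$ give
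$$
\kappa\sum_{p_1,p_2\in\CC}\1_\RR(n-p_1-p_2)\gg|\CC|\,nL^{-4}.
$$
Here $1\leq n-p_1-p_2<n/2$, since $n$ is odd. Put
$C(\alpha)=\sum_{p\in\CC}e(\alpha p)$. By (\ref{model}) and Parseval's
identity,
\begin{align*}
\sum_{p_1,p_2\in\CC}(g-\kappa\1_\RR)(n-p_1-p_2)
&=\int_0^1(S(\alpha)-\kappa R(\alpha))C(\alpha)^2e(-n\alpha)\,d\alpha\\
&\ll|\CC|\,nL^{-18}.
\end{align*}
Therefore $g(n-p_1-p_2)>0$ for some $p_1,p_2\in\CC$. By
(\ref{detect}), the number $p_3=n-p_1-p_2$ belongs to $\P_8^{(2)}$.
\end{proof}

\end{document}
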